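\documentclass[reqno,11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[UKenglish]{babel}
\usepackage[right=2.54cm,left=2.54cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\alg}{\mathcal{A}}
\newcommand{\bop}{\mathcal{B}}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ctimes}{\mathbin{\bar{\otimes}}}
\newcommand{\evec}[1]{\varepsilon(#1)}
\newcommand{\evecs}{\mathcal{E}}
\newcommand{\fock}{\mathcal{F}}
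\newcommand{\hilb}{\mathsf{H}}
\newcommand{\ini}{\mathsf{h}}
\newcommand{\mul}{\mathsf{k}}
\newcommand{\mmul}{{\widehat{\mathsf{k}}}}
\newcommand{\Mul}{\mathsf{K}}
\newcommand{\jt}{\bar{\jmath}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\std}{\,\mathrm{d}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE Quantum flows with unbounded generators:\\[0.5ex]
a construction by compression}\\[2ex]
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
\noindent
A short proof is given of the theorem of Belton and Wills which
produces a $*$-homomorphic Feller cocycle on a $C^*$~algebra from an
unbounded flow generator whose iterates grow at most geometrically on
a generating set. Following Belavkin, the generator is rewritten as a
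triangular homomorphism, the iterates of which act on the particle
subspaces of an enlarged Fock space. The flow is an orthogonal
compression of this representation, and it is multiplicative because
the compressing projection is a product of two projections, one
absorbed on each side. The argument uses no It\^o formula for
stochastic integrals, of first or higher order, and no estimates for
iterated stochastic integrals. The hypotheses and conclusions are those
of the original theorem; in particular, the multiplicity space is
arbitrary.
\end{abstract}

{\small\textit{Key words:} quantum flow; Evans--Hudson equation; Feller
cocycle; quantum Markov semigroup; Belavkin matrix; semi-invariant
subspace}

{\small\textit{MSC 2020:} 81S25 (primary); 46L53, 47A20, 47D06
(secondary).}

\section{Introduction}

A Markov chain with bounded jump rates can be built without stochastic
calculus: one takes a chain in discrete time and lets it move at the
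points of a Poisson process. If there have been $n$ points by time~$t$
then the one-step rule has been applied $n$ times. This recipe makes
sense for non-commutative algebras too, with a homomorphism as the
one-step rule and the $n$-particle subspace of Boson Fock space in place
of the event that there are $n$ points. It appears to describe only pure
jumps. However, if the homomorphism need not preserve adjoints, and the
result may be compressed to a subspace, then drift and diffusion are
obtained as well.

The processes in question are quantum flows. These are families of
unital $*$-homomorphisms, defined on a $C^*$~algebra $\alg$, which solve
the Evans--Hudson equation
\begin{equation}\label{eqn:qsde}
j_0( x ) = x \otimes 1, \qquad
\rd j_t( x ) = ( j_t \otimes \iota )\bigl( \phi( x ) \bigr)
\std \Lambda_t
\end{equation}
of the Hudson--Parthasarathy calculus \cite{HuP84,Lin05}. Evans
\cite{Eva89} constructed them for bounded generators~$\phi$, and Fagnola
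and Sinha \cite{FaS93} for a class of unbounded ones, in both cases with
finite-dimensional noise. For unbounded $\phi$ the chief difficulty is
multiplicativity. Das, Goswami and Sinha \cite{DGS10} establish it for a
given completely positive solution, under hypotheses which involve a
trace and an analytic semigroup.

Belton and Wills \cite{BeW15} found an existence theorem which assumes
nothing about a semigroup. Their generator is defined on a dense
$*$-subalgebra $\alg_0$ which its components preserve, it obeys the
necessary structure relation, and its iterates grow at most
geometrically on each element of a generating set. If $\alg_0$ contains
its square roots, or is generated by isometries for which $\alg$ is
universal, then \eqref{eqn:qsde} has a unique $*$-homomorphic solution.
This solution is a Feller cocycle, and $\alg_0$ is a core for the
generator of its Markov semigroup. The theorem is applied in
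\cite{BeW15} to random walks, exclusion processes and rotation algebras,
and such flows are perturbed in~\cite{BeW24}.

In the proof given in \cite{BeW15}, the solution is a series of quantum
Wiener integrals, which converges by an iterated fundamental estimate.
Two partial sums are multiplied by means of the product formula of
Lindsay and Wills \cite[Theorem~2.2]{LiW03}. The result is matched with a
higher-order It\^o formula for the iterates of $\phi$, indexed by pairs
of overlapping sets, and the terms left over are shown to vanish in the
limit. The higher-order formula is also what carries the growth
condition from the generating set to $\alg_0$.

Here all of these steps are replaced by two observations. The first, in
Section~\ref{sec:hom}, is that the growth condition is unchanged when
$\phi$ is replaced by a certain homomorphism $\Phi$. Iterates of a
homomorphism are homomorphisms, so the condition passes to products at
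once. The second, in Section~\ref{sec:qf}, concerns the representation
$\Pi$ which acts by the $n$th iterate of $\Phi$ on the $n$-particle
subspace of an enlarged Fock space. There are an isometry $V$ and
orthogonal projections $Q_-$ and $Q_+$ such that
\[
Q_- Q_+ = V V^*, \qquad Q_- \Pi( x )^* V = \Pi( x )^* V
\qquad \text{and} \qquad Q_+ \Pi( x ) V = \Pi( x ) V,
\]
and therefore $x \mapsto V^* \Pi( x ) V$ is multiplicative. This
compression is the flow. Both observations come from a single use of the
binomial theorem, Lemma~\ref{lem:shift}. The full result is
Theorem~\ref{thm:main}, which comprises Theorems~3.9, 3.12 and~3.16,
Corollary~3.13 and the uniqueness assertion of~\cite{BeW15}.

The underlying idea is due to Belavkin. He introduced the triangular
matrices used below, and showed that multiple quantum stochastic
integrals arise multiplicatively from decomposable operators on a Fock
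space with an indefinite inner product, by way of a pseudo-isometry
\cite[Section~4]{Bel91}; he also applied this calculus to the
homomorphism property for evolution equations \cite{Bel05}. That theory
is developed with operator-valued kernels on a scale of weighted Fock
spaces. What is added here is the form just displayed, which needs only
an ordinary Hilbert space and is checked on exponential vectors, and the
observation that it yields the theorem of \cite{BeW15} together with the
reduction to a generating set. That compression to a semi-invariant
subspace preserves products goes back to Sarason \cite{Sar65}. The brief
arguments for extending from $\alg_0$ to $\alg$ and for uniqueness are
those of \cite{BeW15}, and are written out in full. No result from any of
these papers is assumed.

\subsection{Conventions and notation}

Hilbert spaces are complex and need not be separable; inner products are
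conjugate linear in the first variable. Between spaces, $\otimes$ means
the algebraic tensor product and $\ctimes$ its Hilbert-space completion.
We write $\bop( \hilb )$ for the bounded operators on $\hilb$ and $\iota$
for the identity map on an algebra. For $\xi \in \hilb$, the operator
$\ket{\xi} : \C \to \hilb$ sends $1$ to $\xi$, and $\bra{\xi}$ is its
adjoint. A \emph{homomorphism} is linear and multiplicative, but need not
preserve adjoints.

Throughout, $\alg \subseteq \bop( \ini )$ is a $C^*$~algebra and $\alg_0$
is a norm-dense $*$-subalgebra containing $1 = 1_\ini$. A Hilbert space
$\mul$ is fixed, $\mmul := \C \oplus \mul$, the orthogonal projection of
$\mmul$ onto $\mul$ is $P$, and $\wh{\xi} := ( 1, \xi )$ for
$\xi \in \mul$. The last notation is applied pointwise to $\mul$-valued
functions.

For an interval $I \subseteq \R_+$, the simplex
$D_n( I ) := \{ \bt \in I^n : t_1 < \cdots < t_n \}$ carries Lebesgue
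measure, with $D_0( I )$ a single point of mass one. We put
$D_n( t ) := D_n\bigl( [ 0, t ) \bigr)$.

\section{A triangular homomorphism}\label{sec:hom}

\begin{definition}
A \emph{flow generator} is a linear map
$\phi : \alg_0 \to \alg_0 \otimes \bop( \mmul )$ which preserves
adjoints, vanishes at $1$ and satisfies
\begin{equation}\label{eqn:gen}
\phi( x y ) = \phi( x ) ( y \otimes 1 ) + ( x \otimes 1 ) \phi( y ) +
\phi( x ) ( 1 \otimes P ) \phi( y )
\qquad \text{for all } x, y \in \alg_0.
\end{equation}
One such map $\phi$ is fixed from now on.
\end{definition}

\begin{definition}\label{dfn:iter}
Let $\hilb$ be a Hilbert space and let
$\theta : \alg_0 \to \alg_0 \otimes \bop( \hilb )$ be any linear map. Its
\emph{iterates}
$\theta_n : \alg_0 \to \alg_0 \otimes \bop( \hilb )^{\otimes n}$ are given
by $\theta_0 := \iota$ and
$\theta_{n + 1} := ( \theta_n \otimes \iota ) \circ \theta$. They determine
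the subspace
\[
\alg_\theta := \{ x \in \alg_0 : \text{for some } C, M > 0, \
\| \theta_n( x ) \| \le C M^n \text{ for every } n \ge 0 \}.
\]
For $\xi$, $\chi \in \hilb$, let
$\theta^\xi_\chi( x ) :=
( 1 \otimes \bra{\xi} ) \theta( x ) ( 1 \otimes \ket{\chi} ) \in \alg_0$.
For locally square-integrable functions $p$, $q : \R_+ \to \hilb$ and
$\bt \in D_n( t )$, let
\[
\theta^p_q( \bt ) := \theta^{p( t_1 )}_{q( t_1 )} \circ \cdots \circ
\theta^{p( t_n )}_{q( t_n )} \qquad \text{and} \qquad
p^{\otimes n}( \bt ) := p( t_1 ) \otimes \cdots \otimes p( t_n ).
\]
By induction on $n$,
\begin{equation}\label{eqn:slice}
\theta^p_q( \bt )( x ) =
\bigl( 1 \otimes \bra{p^{\otimes n}( \bt )} \bigr) \theta_n( x )
\bigl( 1 \otimes \ket{q^{\otimes n}( \bt )} \bigr).
\end{equation}
As $\theta_n( x )$ is a finite sum of simple tensors, this is a measurable
function of $\bt$ with values in a finite-dimensional subspace of
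$\alg_0$, and
\begin{equation}\label{eqn:est}
\int_{D_n( t )} \| \theta^p_q( \bt )( x ) \| \std \bt \le
\frac{\| \theta_n( x ) \|}{n!}
\Bigl( \int_0^t \| p( s ) \| \, \| q( s ) \| \std s \Bigr)^n.
\end{equation}
For $x \in \alg_\theta$, the \emph{time-ordered exponential}
\[
E_t[ \theta; p, q ]( x ) := \sum_{n = 0}^\infty
\int_{D_n( t )} \theta^p_q( \bt )( x ) \std \bt
\]
therefore converges absolutely in $\alg$, locally uniformly in $t$, and
is continuous in $t$. It involves only the restrictions of $p$ and $q$ to
$[ 0, t )$.
\end{definition}

The following lemma is the time-ordered version of the identity
$e^{\lambda + X} = e^\lambda e^X$. Its proof is the usual one for the
integral--sum formula of Fock-space analysis.

\begin{lemma}\label{lem:shift}
Let $\theta$, $p$ and $q$ be as above, let $\lambda \in \C$ and put
$\theta'( x ) := \lambda x \otimes 1 + \theta( x )$. Then
$\alg_{\theta'} = \alg_\theta$ and, on this space,
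\[
E_t[ \theta'; p, q ] =
\exp\Bigl( \lambda \int_0^t \langle p( s ), q( s ) \rangle \std s \Bigr)
E_t[ \theta; p, q ].
\]
\end{lemma}
\begin{proof}
Choosing one of the two summands of $\theta'$ at each stage of the
iteration gives
\begin{equation}\label{eqn:binom}
\theta'_n( x ) = \sum_{\alpha \subseteq \{ 1, \ldots, n \}}
\lambda^{n - | \alpha |} \, \theta_{| \alpha |}( x )_\alpha,
\end{equation}
where the last subscript means that the operator acts on $\ini$ and on the
copies of $\hilb$ labelled by~$\alpha$. If
$\| \theta_m( x ) \| \le C M^m$ for all $m$, it follows that
$\| \theta'_n( x ) \| \le C ( | \lambda | + M )^n$. Thus
$\alg_\theta \subseteq \alg_{\theta'}$, and using $-\lambda$ gives the
opposite inclusion.

Let $c( s ) := \lambda \langle p( s ), q( s ) \rangle$ and
$\bt_\alpha := ( t_i )_{i \in \alpha}$. For $l + m = n$, the map
$( \bt, \alpha ) \mapsto ( \bt_{\alpha^c}, \bt_\alpha )$ is, up to null
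sets, a measure-preserving bijection from
$D_n( t ) \times \{ \alpha : | \alpha | = m \}$ to
$D_l( t ) \times D_m( t )$; its inverse merges two increasing lists. Hence,
by \eqref{eqn:slice} and \eqref{eqn:binom}, the $n$th term of
$E_t[ \theta'; p, q ]( x )$ is
\[
\sum_\alpha \int_{D_n( t )} \Bigl( \prod_{i \notin \alpha} c( t_i ) \Bigr)
\theta^p_q( \bt_\alpha )( x ) \std \bt =
\sum_{l + m = n} \frac{1}{l!} \Bigl( \int_0^t c( s ) \std s \Bigr)^l
\int_{D_m( t )} \theta^p_q( \bt )( x ) \std \bt.
\]
This is the $n$th term of the Cauchy product of the two absolutely
convergent series on the right-hand side of the claimed identity.
\end{proof}

\begin{definition}
Let $\Mul := \C \oplus \mul \oplus \C$ and define isometries
$R$, $S : \mmul \to \Mul$ by
\[
R( z, \xi ) := ( z, \xi, 0 ) \qquad \text{and} \qquad
S( z, \xi ) := ( 0, \xi, z ),
\]
so that $S^* R = P$. Let
\[
\Phi : \alg_0 \to \alg_0 \otimes \bop( \Mul ); \
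x \mapsto x \otimes 1 + ( 1 \otimes R ) \phi( x ) ( 1 \otimes S^* ).
\]
As a $3 \times 3$ block matrix, $\Phi( x )$ is upper triangular; it is the
Belavkin matrix of the generator.
\end{definition}

\begin{proposition}\label{prp:hom}
Every iterate $\Phi_n$ is a unital homomorphism, and
$\alg_\Phi = \alg_\phi$. On this space,
\begin{equation}\label{eqn:Phiphi}
E_t[ \Phi; F, G ] =
\exp\Bigl( \int_0^t \langle F( s ), G( s ) \rangle \std s \Bigr)
E_t[ \phi; R^* F, S^* G ]
\end{equation}
for all locally square-integrable $F$, $G : \R_+ \to \Mul$ and all
$t \ge 0$.
\end{proposition}
\begin{proof}
Let $\psi( x ) := ( 1 \otimes R ) \phi( x ) ( 1 \otimes S^* )$. Since
$P = S^* R$, the relation \eqref{eqn:gen} gives
\[
\psi( x y ) = \psi( x ) ( y \otimes 1 ) + ( x \otimes 1 ) \psi( y ) +
\psi( x ) \psi( y ),
\]
which says that $\Phi( x y ) = \Phi( x ) \Phi( y )$. Also $\Phi( 1 ) = 1$,
so each $\Phi_n$ is a composition of unital homomorphisms.

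Next,
$\psi_n( x ) =
( 1 \otimes R^{\otimes n} ) \phi_n( x ) ( 1 \otimes S^{\otimes n} )^*$.
As $R$ and $S$ are isometries, it follows that $\alg_\psi = \alg_\phi$, and
$E_t[ \psi; F, G ] = E_t[ \phi; R^* F, S^* G ]$ by \eqref{eqn:slice}. Now
apply Lemma~\ref{lem:shift} to $\psi$, with $\lambda = 1$.
\end{proof}

\begin{corollary}\label{cor:alg}
The space $\alg_\phi$ is a unital $*$-algebra. In particular, if it
contains a set which generates $\alg_0$ as a unital $*$-algebra then
$\alg_\phi = \alg_0$.
\end{corollary}
\begin{proof}
We have $\Phi_n( 1 ) = 1$,
$\| \Phi_n( x y ) \| \le \| \Phi_n( x ) \| \, \| \Phi_n( y ) \|$ and
$\phi_n( x^* ) = \phi_n( x )^*$.
\end{proof}

\section{Quantum flows}\label{sec:qf}

\begin{notation}
Boson Fock space over $L^2( I; \hilb )$ and its exponential vectors are
taken in the form
\[
\Gamma( I; \hilb ) := \bigoplus_{n = 0}^\infty
L^2\bigl( D_n( I ); \hilb^{\ctimes n} \bigr)
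\qquad \text{and} \qquad \evec{p} := ( p^{\otimes n} )_{n \ge 0}.
\]
The $n$th component of $\evec{p}$ has norm $\| p \|^n / \sqrt{n!}$, and
$\langle \evec{p}, \evec{q} \rangle = e^{\langle p, q \rangle}$. Recall
\cite{Lin05} that the exponential vectors are total, and that an
orthogonal decomposition of $L^2( I; \hilb )$ induces a tensor
factorisation of Fock space in which
$\evec{p \oplus q} = \evec{p} \otimes \evec{q}$. The vector
$u \otimes \evec{p}$ is abbreviated to $u \evec{p}$.

Let $\fock_I := \Gamma( I; \mul )$ and let $\evecs_I$ be the linear span of
its exponential vectors; the subscript is dropped when $I = \R_+$. For
square-integrable $\mul$-valued functions $f$ and $g$, let
\[
E^{f, g}_t := E_t[ \phi; \wh{f}, \wh{g} \, ] : \alg_\phi \to \alg.
\]
\end{notation}

\begin{theorem}\label{thm:comp}
For each $t \ge 0$ there is a unital linear map $j_t$ from $\alg_\phi$ to
the operators in $\ini \ctimes \fock$ with domain $\ini \otimes \evecs$
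such that
\begin{align}
\langle u \evec{f}, j_t( x ) v \evec{g} \rangle & =
\langle u, E^{f, g}_t( x ) v \rangle \, e^{\langle f, g \rangle}
\label{eqn:symbol} \\[1ex]
\text{and} \qquad
\langle j_t( x^* ) \zeta, j_t( y ) \zeta' \rangle & =
\langle \zeta, j_t( x y ) \zeta' \rangle \label{eqn:mult}
\end{align}
for all $x$, $y \in \alg_\phi$, $u$, $v \in \ini$,
$f$, $g \in L^2( \R_+; \mul )$ and
$\zeta$, $\zeta' \in \ini \otimes \evecs$. Each $j_t( x )$ acts as the
identity on the tensor factor $\evecs_{[ t, \infty )}$.
\end{theorem}
\begin{proof}
Let $I := [ 0, t )$. It is enough to obtain \eqref{eqn:symbol} and
\eqref{eqn:mult} with $I$ in place of $\R_+$, and then to tensor with the
identity on $\evecs_{[ t, \infty )}$.

\smallskip
\emph{The representation.} For $x \in \alg_\phi$, let $\Pi( x )$ be the
operator in
\[
\mathcal{G} := \ini \ctimes \Gamma( I; \Mul ) = \bigoplus_{n = 0}^\infty
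L^2\bigl( D_n( t ); \ini \ctimes \Mul^{\ctimes n} \bigr)
\]
which acts pointwise on the $n$th summand as $\Phi_n( x )$, with maximal
domain. Its adjoint acts there as $\Phi_n( x )^*$. Since
$\| \Phi_n( x ) \|$ grows at most geometrically and
$\sum_n r^n / n! < \infty$ for all~$r$, both operators are defined on the
span $\mathcal{D}$ of the vectors $u \evec{F}$. As each $\Phi_n$ is a
unital homomorphism, $\Pi( 1 ) = 1$ and
\begin{equation}\label{eqn:Pimult}
\langle \Pi( x )^* w, \Pi( y ) w' \rangle =
\langle w, \Pi( x y ) w' \rangle
\qquad \text{for all } w, w' \in \mathcal{D}.
\end{equation}
Write elements of $L^2( I; \Mul )$ as $F = ( f_-, f, f_+ )$ and
$G = ( g_-, g, g_+ )$. By \eqref{eqn:slice} and \eqref{eqn:Phiphi},
\begin{align}
\langle u \evec{F}, \Pi( x ) v \evec{G} \rangle & =
\langle u, E_t[ \Phi; F, G ]( x ) v \rangle \notag \\
& = \bigl\langle u, E_t[ \phi; ( f_-, f ), ( g_+, g ) ]( x ) v
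\bigr\rangle \,
e^{\langle f_-, g_- \rangle + \langle f, g \rangle +
\langle f_+, g_+ \rangle}. \label{eqn:key}
\end{align}
The point of this formula is that $f_+$ and $g_-$ occur only in the scalar
factor.

\smallskip
\emph{The compression.} Identify $\mathcal{G}$ with
$\Gamma( I; \C ) \ctimes ( \ini \ctimes \fock_I ) \ctimes \Gamma( I; \C )$,
so that $u \evec{F}$ becomes
$\evec{f_-} \otimes u \evec{f} \otimes \evec{f_+}$. Let $\one$ be the
function equal to $1$ on $I$, and let $\eta := e^{-t / 2} \evec{\one}$, a
unit vector. Define an isometry $V : \ini \ctimes \fock_I \to \mathcal{G}$
and two orthogonal projections by
\[
V \zeta := \eta \otimes \zeta \otimes \eta, \qquad
Q_- := \ket{\eta} \bra{\eta} \otimes 1 \otimes 1 \qquad \text{and} \qquad
Q_+ := 1 \otimes 1 \otimes \ket{\eta} \bra{\eta}.
\]
Then $Q_- Q_+ = V V^*$ and
$V u \evec{f} = e^{-t} u \evec{\one, f, \one} \in \mathcal{D}$. Set
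\[
j_t( x ) := V^* \Pi( x ) V \qquad \text{on } \ini \otimes \evecs_I.
\]
The map $j_t$ is linear and unital, and \eqref{eqn:symbol} is the case
$f_\pm = g_\pm = \one$ of \eqref{eqn:key}. Since
$\phi^\xi_\chi( x )^* = \phi^\chi_\xi( x^* )$, we have
$E^{f, g}_t( x )^* = E^{g, f}_t( x^* )$, so \eqref{eqn:symbol} also shows
that
\begin{equation}\label{eqn:adj}
j_t( x^* ) = V^* \Pi( x )^* V \qquad \text{on } \ini \otimes \evecs_I.
\end{equation}

\smallskip
\emph{Multiplicativity.} Note that
\[
Q_+ u \evec{F} = e^{\langle \one, f_+ \rangle - t} \,
u \evec{f_-, f, \one} \qquad \text{and} \qquad
Q_- v \evec{G} = e^{\langle \one, g_- \rangle - t} \,
v \evec{\one, g, g_+}.
\]
If $g_+ = \one$ then replacing $u \evec{F}$ by $Q_+ u \evec{F}$ does not
alter the value of \eqref{eqn:key}: the only effect is to turn the factor
$e^{\langle f_+, \one \rangle}$ into
$e^{\langle f_+, \one \rangle - t} e^{\langle \one, \one \rangle}$, which is
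the same number. In the same way, if $f_- = \one$ then the value is
unaltered when $v \evec{G}$ is replaced by $Q_- v \evec{G}$. As
$\mathcal{D}$ is dense, these two statements mean that
\[
Q_+ \Pi( x ) V = \Pi( x ) V \qquad \text{and} \qquad
Q_- \Pi( x )^* V = \Pi( x )^* V \qquad \text{on } \ini \otimes \evecs_I,
\]
for every $x \in \alg_\phi$. Therefore, by \eqref{eqn:Pimult} and
\eqref{eqn:adj},
\begin{align*}
\langle \zeta, j_t( x y ) \zeta' \rangle =
\langle \Pi( x )^* V \zeta, \Pi( y ) V \zeta' \rangle
& = \langle \Pi( x )^* V \zeta, Q_- Q_+ \Pi( y ) V \zeta' \rangle \\
& = \langle V^* \Pi( x )^* V \zeta, V^* \Pi( y ) V \zeta' \rangle =
\langle j_t( x^* ) \zeta, j_t( y ) \zeta' \rangle. \qedhere
\end{align*}
\end{proof}

\begin{definition}\label{dfn:soln}
Let $( \jt_t )_{t \ge 0}$ be a family of $*$-homomorphisms from $\alg$ to
$\bop( \ini \ctimes \fock )$. It is \emph{adapted} if each $\jt_t$ has
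range in $\bop( \ini \ctimes \fock_{[ 0, t )} ) \otimes 1$. It is a
\emph{weak solution} of \eqref{eqn:qsde} if
\begin{equation}\label{eqn:weak}
\langle u \evec{f}, ( \jt_t( x ) - x \otimes 1 ) v \evec{g} \rangle =
\int_0^t \bigl\langle u \evec{f},
\jt_s\bigl( \phi^{\wh{f}( s )}_{\wh{g}( s )}( x ) \bigr) v \evec{g}
\bigr\rangle \std s
\end{equation}
for all $x \in \alg_0$, $u$, $v \in \ini$, $f$, $g \in L^2( \R_+; \mul )$
and $t \ge 0$. It is a \emph{strong solution} if, for each $x \in \alg_0$,
the process $L_s := ( \jt_s \otimes \iota )\bigl( \phi( x ) \bigr)$ is
quantum stochastically integrable and
$\jt_t( x ) = x \otimes 1 + \int_0^t L_s \std \Lambda_s$ on
$\ini \otimes \evecs$ for all $t \ge 0$.
\end{definition}

\begin{remark}\label{rmk:qsi}
Stochastic integration is needed only because it appears in the
definition of a strong solution, and only the following basic fact is
used \cite[Section~3]{Lin05}. An adapted, uniformly bounded and strongly
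continuous family $( L_s )_{s \ge 0}$ of operators on
$\ini \ctimes \fock \ctimes \mmul$ is integrable, and
\[
\Bigl\langle u \evec{f}, \int_0^t L_s \std \Lambda_s \, v \evec{g}
\Bigr\rangle = \int_0^t \bigl\langle u \evec{f} \otimes \wh{f}( s ),
L_s \bigl( v \evec{g} \otimes \wh{g}( s ) \bigr) \bigr\rangle \std s.
\]
Since $\phi( x )$ is a finite sum of simple tensors, an adapted weak
solution is thus a strong solution whenever $t \mapsto \jt_t( x )$ is
strongly continuous for all $x \in \alg_0$.
\end{remark}

\begin{theorem}[Belton--Wills]\label{thm:main}
Let $\phi$ be a flow generator for which $\alg_\phi$ contains a set that
generates $\alg_0$ as a unital $*$-algebra. Assume one of the following.
\begin{itemize}
\item[\textup{(S)}] If $x \in \alg_0$ is positive in $\alg$ then
$x^{1 / 2} \in \alg_0$.
\item[\textup{(U)}] The algebra $\alg$ is the universal $C^*$~algebra on
generators $( s_i )$ subject to a set of $*$-polynomial relations which
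includes $s_i^* s_i = 1$ for every $i$, and $\alg_0$ is the $*$-algebra
generated by the $s_i$.
\end{itemize}
Then $\alg_\phi = \alg_0$ and the following hold.
\begin{itemize}
\item[\textup{(a)}] There is an adapted family of unital $*$-homomorphisms
$\jt_t : \alg \to \bop( \ini \ctimes \fock )$ such that $\jt_t( x )$
extends $j_t( x )$ for all $x \in \alg_0$ and $t \ge 0$.
\item[\textup{(b)}] This family is a Feller cocycle: for all
$f$, $g \in L^2( \R_+; \mul )$ and $a \in \alg$, the operator
\[
\jt_t[ f, g ]( a ) :=
\bigl( 1 \otimes \bra{\evec{1_{[ 0, t )} f}} \bigr) \jt_t( a )
\bigl( 1 \otimes \ket{\evec{1_{[ 0, t )} g}} \bigr)
\]
lies in $\alg$, is norm continuous in $t$ and equals $a$ when $t = 0$, and
\[
\jt_{s + t}[ f, g ] =
\jt_s[ f, g ] \circ \jt_t[ f( \cdot + s ), g( \cdot + s ) ]
\qquad \text{for all } s, t \ge 0.
\]
\item[\textup{(c)}] It is a weak and a strong solution of
\eqref{eqn:qsde}, and no other family of $*$-homomorphisms is a weak
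solution.
\item[\textup{(d)}] The maps $T_t := \jt_t[ 0, 0 ]$ form a strongly
continuous semigroup of unital completely positive contractions on $\alg$.
If $\tau := \phi^{\wh{0}}_{\wh{0}}$ then
$T_t( x ) = \sum_{n \ge 0} t^n \tau^n( x ) / n!$ for all $x \in \alg_0$,
and the generator of $T$ is the closure of $\tau$, so has $\alg_0$ as a
core.
\end{itemize}
\end{theorem}
\begin{proof}
That $\alg_\phi = \alg_0$ is Corollary~\ref{cor:alg}.

\smallskip
(a) Fix $t$, let $\mathcal{C}$ be the set of those $x \in \alg_0$ for which
$j_t( x )$ is bounded, and let $\jt_t( x )$ denote the continuous extension
of such a $j_t( x )$. If $x \in \mathcal{C}$ then \eqref{eqn:mult} with
$y = 1$ gives $j_t( x^* ) \subseteq \jt_t( x )^*$, and then with general
$y$ it gives $j_t( x y ) = \jt_t( x ) j_t( y )$. Hence $\mathcal{C}$ is a
unital $*$-algebra on which $\jt_t$ is a unital $*$-homomorphism.

Under (S), let $x \in \alg_0$ and
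$y := ( \| x \|^2 1 - x^* x )^{1 / 2} \in \alg_0$. By \eqref{eqn:mult},
\[
\| j_t( x ) \zeta \|^2 + \| j_t( y ) \zeta \|^2 = \| x \|^2 \| \zeta \|^2
\qquad \text{for all } \zeta \in \ini \otimes \evecs.
\]
Thus $\mathcal{C} = \alg_0$ and $\jt_t$ is contractive, so it extends to
$\alg$ by continuity. Under (U), each $j_t( s_i )$ is isometric, by
\eqref{eqn:mult}, so again $\mathcal{C} = \alg_0$. The operators
$\jt_t( s_i )$ then satisfy the defining relations, and universality
provides a $*$-homomorphism on $\alg$ which agrees with $\jt_t$ on the
generators, hence on $\alg_0$. Adaptedness holds on $\alg_0$ by
construction, and passes to norm limits.

\smallskip
(b) By \eqref{eqn:symbol}, the map
\[
a \mapsto e^{-\langle f, g \rangle}
\bigl( 1 \otimes \bra{\evec{f}} \bigr) \jt_t( a )
\bigl( 1 \otimes \ket{\evec{g}} \bigr)
\]
extends $E^{f, g}_t$ to $\alg$, and it is bounded uniformly in $t$. We use
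the same symbol for this extension. By the density of $\alg_0$, it maps
$\alg$ into $\alg$, is pointwise norm continuous in $t$, equals $\iota$ at
$t = 0$ and satisfies
\[
\jt_t[ f, g ] =
\exp\Bigl( \int_0^t \langle f( r ), g( r ) \rangle \std r \Bigr)
E^{f, g}_t.
\]
With $f' := f( \cdot + s )$ and $g' := g( \cdot + s )$, it remains to show
that
\begin{equation}\label{eqn:evol}
E^{f, g}_{s + t}( x ) = E^{f, g}_s\bigl( E^{f', g'}_t( x ) \bigr)
\qquad \text{for all } x \in \alg_0.
\end{equation}
Let $y_m$ be the $m$th term of the series for $E^{f', g'}_t( x )$. Its
integrand has values in a finite-dimensional subspace of $\alg_0$, so
$y_m \in \alg_0$ and linear maps on $\alg_0$ may be taken inside the
integral. Now $D_n( s + t )$ is the disjoint union of the sets
$D_l( s ) \times D_m\bigl( [ s, s + t ) \bigr)$ with $l + m = n$, and
\eqref{eqn:est} permits rearrangement, so
\[
E^{f, g}_{s + t}( x ) = \sum_{m = 0}^\infty \sum_{l = 0}^\infty
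\int_{D_l( s )} \phi^{\wh{f}}_{\wh{g}}( \bs )( y_m ) \std \bs =
\sum_{m = 0}^\infty E^{f, g}_s( y_m ).
\]
As $E^{f, g}_s$ is bounded, this is \eqref{eqn:evol}.

\smallskip
(c) Integrating over the largest time variable last, in each term of the
series, shows that
\[
E^{f, g}_t( x ) = x + \int_0^t
E^{f, g}_s\bigl( \phi^{\wh{f}( s )}_{\wh{g}( s )}( x ) \bigr) \std s
\qquad \text{for all } x \in \alg_0;
\]
the sum and integral may be exchanged by \eqref{eqn:est}. In view of
\eqref{eqn:symbol}, this is \eqref{eqn:weak}. By the proof of~(b), the
bounded function $t \mapsto \jt_t( a ) \zeta$ is weakly continuous for all
$a \in \alg$ and $\zeta \in \ini \ctimes \fock$. Its squared norm
$\langle \zeta, \jt_t( a^* a ) \zeta \rangle$ is therefore continuous too,
so the function is norm continuous. By Remark~\ref{rmk:qsi}, the solution
is strong.

Given a second weak solution $k$, let
$\ell_t( x ) :=
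\langle u \evec{f}, ( \jt_t( x ) - k_t( x ) ) v \evec{g} \rangle$. These
functionals have norm at most $2 \| u \evec{f} \| \, \| v \evec{g} \|$, and
$n$ applications of \eqref{eqn:weak} give
\[
\ell_t( x ) = \int_{D_n( t )}
\ell_{t_1}\bigl( \phi^{\wh{f}}_{\wh{g}}( \bt )( x ) \bigr) \std \bt
\qquad \text{for all } x \in \alg_0.
\]
The right-hand side tends to zero as $n \to \infty$, by \eqref{eqn:est}, so
$k = \jt$.

\smallskip
(d) Each $T_t$ is the compression of a unital $*$-homomorphism by an
isometry, so is unital, completely positive and contractive. By (b), these
maps form a strongly continuous semigroup, and the stated series is that
for $E^{0, 0}_t( x )$. Hence the generator $Z$ extends $\tau$, and so
extends its closure $\overline{\tau}$. If $x \in \alg_0$ then the partial
sums of the series for $T_t( x )$ lie in $\alg_0$, and $\tau$ maps them to
the partial sums for $T_t\bigl( \tau( x ) \bigr)$. Thus the domain of
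$\overline{\tau}$ contains the span of $\bigcup_{t \ge 0} T_t( \alg_0 )$. A
subspace of the domain of $Z$ which is dense in $\alg$ and invariant under
$T$ is a core \cite[Proposition~II.1.7]{EnN00}, so $Z = \overline{\tau}$.
\end{proof}

This completes the proof. We finish by comparing the construction with
that of \cite{BeW15}, recovering the commutativity criterion given there,
and illustrating the compression.

\begin{remark}
In \cite{BeW15} the operator $j_t( x )$ is defined as
$\sum_n \Lambda^n_t\bigl( \phi_n( x ) \bigr)$. The matrix elements of the
quantum Wiener integral $\Lambda^n_t\bigl( \phi_n( x ) \bigr)$ are obtained
by keeping only the $n$th term of $E^{f, g}_t( x )$ in \eqref{eqn:symbol},
so the two definitions agree.

The convergence of that series can also be read off from the compression.
Replace $\phi$ by $z \phi$, where $z \in \C$; the derivation of
\eqref{eqn:symbol} uses only linearity and the growth condition, so remains
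valid. If $\| \phi_n( x ) \| \le C M^n$ then, by \eqref{eqn:binom}, the new
$\Phi_n( x )$ is a polynomial in $z$ with norm at most
$C ( 1 + | z | M )^n$. Hence $V^* \Pi( x ) V v \evec{g}$ is an entire
function of $z$, bounded when $z$ and $t$ are bounded. By
\eqref{eqn:symbol}, its Taylor coefficients are the vectors
$\Lambda^n_t\bigl( \phi_n( x ) \bigr) v \evec{g}$, and by Cauchy's estimates
their sum converges absolutely, locally uniformly in $t$.
\end{remark}

\begin{corollary}
In the setting of Theorem~\ref{thm:main}, let $\alg_c \subseteq \alg$ be a
commutative $*$-subalgebra in which $\alg_c \cap \alg_0$ is dense, and
suppose that
$\phi( \alg_c \cap \alg_0 ) \subseteq \alg_c \otimes \bop( \mmul )$. Then
$\jt_s( a )$ commutes with $\jt_{s + t}( b )$ for all $a$, $b \in \alg_c$
and $s$, $t \ge 0$.
\end{corollary}
\begin{proof}
We may assume that $b \in \alg_c \cap \alg_0$. Given $f$ and $g$, the element
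$b' := E_t^{f( \cdot + s ), g( \cdot + s )}( b )$ lies in the closure of
$\alg_c$, and involves only the restrictions of $f$ and $g$ to
$[ s, \infty )$. By \eqref{eqn:evol}, the operators $\jt_{s + t}( b )$ and
$\jt_s( b' )$ have the same matrix elements between the subspaces
\[
( \ini \ctimes \fock_{[ 0, s )} ) \otimes \evec{f|_{[ s, \infty )}}
\qquad \text{and} \qquad
( \ini \ctimes \fock_{[ 0, s )} ) \otimes \evec{g|_{[ s, \infty )}}.
\]
Both subspaces are invariant under $\jt_s( \alg )$. Hence the commutator of
$\jt_s( a )$ and $\jt_{s + t}( b )$ has the same matrix element between
$u \evec{f}$ and $v \evec{g}$ as $\jt_s( a b' - b' a ) = 0$.
\end{proof}

\begin{example}
Let $\alg$ be the universal $C^*$~algebra generated by a unitary $U$, let
$\alg_0$ be the span of the integer powers of $U$ and let $\mul = \C$.
Brownian motion on the circle has the flow generator
\[
\phi( U^m ) = U^m \otimes
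\begin{bmatrix} -m^2 / 2 & -m \\ m & 0 \end{bmatrix},
\quad \text{for which} \quad
\Phi( U ) = U \otimes N, \quad
N := \begin{bmatrix} 1 & -1 & -1 / 2 \\ 0 & 1 & 1 \\ 0 & 0 & 1
\end{bmatrix}.
\]
Here $\Pi( U ) v \evec{G} = ( U v ) \evec{N G}$, and $\Pi( U )$ is unbounded
when $t > 0$, because $\| N \| > 1$. Since
$N( \one, g, \one ) = ( \tfrac12 \one - g, g + \one, \one )$, its compression
is given by
\[
j_t( U ) v \evec{g} =
\exp\Bigl( -\frac{t}{2} - \int_0^t g( s ) \std s \Bigr)
( U v ) \evec{g + 1_{[ 0, t )}}.
\]
This is the tensor product of $U$ with a Weyl operator, and so is unitary.
\end{example}

\end{document}
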